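\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pf}{\noindent{\bf Proof:}\, }
\def\endpf{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{Packings and decompositions of Eulerian bipartite tournaments into
$4$-cycles, and the diameter of interchange graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brualdi and Shen conjectured that every Eulerian orientation of $K_{m,n}$
decomposes into directed $4$-cycles. We show that there are always
$mn/4-4mn^{3/4}$ arc-disjoint directed $4$-cycles, which is asymptotically
optimal. We then prove the conjecture exactly for all large orientations that
are not close to a blow-up of the directed $4$-cycle, and for all orientations
in which $n$ exceeds a fixed power of $m$. We also prove asymptotically
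Brualdi's conjecture that interchange graphs have diameter at most $mn/4$, and
we find $n^2/8-O(n^{7/4})$ arc-disjoint directed $4$-cycles in every regular
tournament on $n$ vertices.
\end{abstract}

\section{Introduction}
All digraphs in this paper are finite. A digraph is {\em Eulerian} if the
indegree of each vertex equals its outdegree; connectivity is not required. A
{\em bipartite tournament} is an orientation of $K_{m,n}$. We call its vertices
{\em rows} (there are $m$) and {\em columns} (there are $n$), and we put
$M_{ic}=1$ if $i\to c$ and $M_{ic}=-1$ if $c\to i$. The directed $4$-cycle is
denoted by $C_4$. A {\em packing} is a set of arc-disjoint copies of $C_4$, and
a {\em $C_4$-decomposition} is a packing that covers every arc.

Brualdi and Shen \cite{BrSh} conjectured that every Eulerian bipartite
tournament has a $C_4$-decomposition, that is, a packing of size $mn/4$. A
theorem of Shen and Yuster \cite{ShYu} gives a packing of size $mn/12$. Yuster
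\cite{Yu} raised this to $(1-o(1))mn/(4+\sqrt8)\approx0.146mn$, and we know of
no later improvement. Our first result gives the optimal constant.
\begin{theo}\label{t1}
Every Eulerian orientation of $K_{m,n}$ has a packing of size at least
$mn/4-4mn^{3/4}$.
\end{theo}
By symmetry, the uncovered proportion of the arcs is $O(\max\{m,n\}^{-1/4})$.

The starting point is an exact fractional decomposition. For rows $i,j$ let
$d_{ij}$ be the number of paths $i\to c\to j$. Since the row sums are equal,
$d_{ij}=d_{ji}$. Give each copy $C$ of $C_4$ with rows $i,j$ the weight
\begin{equation}\label{ew}
w(C)=\frac{2}{m\,d_{ij}} .
\end{equation}
Every path $i\to c\to j$ then has total weight $2/m$, so every arc has total
weight $1$. Most of the paper is devoted to rounding $w$ with no loss at all.
\begin{theo}\label{t2}
There is an absolute constant $\kappa$ such that every Eulerian orientation of
$K_{m,n}$ with $n\ge m^\kappa$ has a $C_4$-decomposition.
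\end{theo}
A bipartite tournament is a {\em blow-up of $C_4$} if its vertices can be split
into sets $U_k$, $k\in\mathbb Z_4$, so that every arc goes from some $U_k$ to
$U_{k+1}$.
\begin{theo}\label{t3}
For every $\epsilon>0$ there is an $N$ with the following property. Let $G$ be
an Eulerian orientation of $K_{m,n}$ with $\max\{m,n\}\ge N$. If $G$ cannot be
made a blow-up of $C_4$ by reversing at most $\epsilon mn$ arcs, then $G$ has a
$C_4$-decomposition.
\end{theo}
We do not settle the whole conjecture. Besides finitely many tournaments, we
leave open those that are close to a blow-up of $C_4$ and have polynomially
related class sizes. For these we only have Theorem \ref{t1}.

The conjecture arose in the study of interchange graphs. The vertices of the
{\em interchange graph} $G(R,S)$ are the $m\times n$ $\{0,1\}$-matrices with row
sum vector $R$ and column sum vector $S$. Two of them are adjacent if they differ
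in exactly four entries. Brualdi \cite{Br} conjectured that the diameter of
$G(R,S)$ is at most $mn/4$. The best bound we know of is $5mn/12$ \cite{ShYu},
which was improved in \cite{Yu} to about $0.354mn$ for the distance between two
complementary matrices. Complementary matrices are at distance at least $mn/4$,
so the next bound is asymptotically sharp.
\begin{theo}\label{t4}
The diameter of $G(R,S)$ is at most $mn/4+2mn^{3/4}$.
\end{theo}
Yuster \cite{Yu} also used a random vertex partition to find
$(1-o(1))n^2/(8+\sqrt{32})$ arc-disjoint copies of $C_4$ in a regular
tournament. A variant of his reduction now gives the optimal constant.
\begin{theo}\label{t5}
Every regular tournament on $n$ vertices has a packing of size
$n^2/8-O(n^{7/4})$.
\end{theo}

Section 2 contains the short proofs of Theorems \ref{t1}, \ref{t4} and
\ref{t5}. Theorems \ref{t2} and \ref{t3} are proved in Sections 3 and 4. The plan
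of correcting a random approximate solution by an integral one is familiar from
design theory \cite{Ke}. Lemma \ref{lcob} is a coboundary expansion inequality
of the kind introduced in \cite{LiMe}, and the circular tournaments of Section 4
are relatives of the circular split systems of \cite{BaDe}. We freely use the
integrality of flow and bipartite matching polytopes \cite{Sc}, and the
Chernoff--Hoeffding and bounded differences inequalities, including their
versions for random permutations \cite{Mc}.

\section{Proof of Theorems \ref{t1}, \ref{t4} and \ref{t5}}
A {\em rectangle} is a matrix $(e_i-e_j)(e_c-e_d)^T$ with $i\ne j$ and $c\ne d$.
We write $\|E\|_1$ for the sum of the absolute values of the entries of $E$.

\begin{lemma}\label{lrect}
Let $D$ be an $m\times n$ matrix with entries in $\{0,\pm1\}$, where $m,n\ge2$.
Let $L$ be the sum of the absolute values of its row and column sums. There is a
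random representation $D=Q_1+\dots+Q_k+E$, in which the $Q_t$ are rectangles,
such that
$$
\Ex k\le mn/4,\qquad \Ex\|E\|_1\le4mn^{3/4}+2L .
$$
\end{lemma}
\pf Let $p=\min\{m,\lceil\sqrt n\rceil\}$. Partition the rows at random into
groups of prescribed sizes in $[p,2p)$. Consider a group of size $q$, and let
$\mu_c$ be the mean of column $c$ on it. The antisymmetric function
$\bar f_c(i,j)=(D_{ic}-D_{jc})/q$ on the group satisfies
$\sum_j\bar f_c(i,j)=D_{ic}-\mu_c$. By integrality of flows there is a random
antisymmetric integer function $f_c$ with mean $\bar f_c$ in which each
$f_c(i,j)$, and each $\sum_jf_c(i,j)$, is the floor or the ceiling of its mean.
Choose these independently for all $c$. Then
$$
\Ex|f_c(i,j)|=|\bar f_c(i,j)|,\qquad
\Ex\Big|D_{ic}-\sum_jf_c(i,j)\Big|=|\mu_c| .
$$
The matrix with entries $\sum_jf_c(i,j)$ equals
$\sum_{i<j}\sum_cf_c(i,j)(e_i-e_j)e_c^T$. For each $i<j$, pair columns having
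$f_c(i,j)=1$ with columns having $f_c(i,j)=-1$ as long as possible. Each pair
gives a rectangle. Since $\sum_{i<j}|D_{ic}-D_{jc}|\le q^2/2$, the group yields
at most $qn/4$ rectangles in expectation.

There remain $|\sum_cf_c(i,j)|$ unpaired terms, each of norm $2$. This sum has
variance at most $2n/q$ and mean $(r_i-r_j)/q$, where $r_i$ is the $i$th row
sum. So the unpaired terms of all groups have expected norm at most
$2m\sqrt{np}+2\sum|r_i|\le3mn^{3/4}+2\sum|r_i|$. Finally, if $s_c$ is the sum of
column $c$, then $\Ex|\mu_c|\le|s_c|/m+n^{-1/4}$, because either $q=m$ or
$q\ge\sqrt n$. Summing this over all entries gives the bound on $E$. \endpf

\noindent{\bf Completing the proof of Theorem \ref{t1}.}
Apply Lemma \ref{lrect} to the matrix of any bipartite tournament. For every
position where $E$ vanishes, some $Q_t$ agrees with $D$; mark that entry of one
such $Q_t$. At most $4k-mn+\|E\|_1$ nonzero entries of rectangles are unmarked.
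So at least $mn-3k-\|E\|_1$ rectangles have four marked entries, and these form a
packing. Taking expectations, there is a packing of size at least
\begin{equation}\label{epack}
mn/4-4mn^{3/4}-2L .
\end{equation}
In the Eulerian case $L=0$. \endpf

\noindent{\bf Completing the proof of Theorem \ref{t4}.}
An integer matrix with zero line sums defines an Eulerian bipartite multidigraph,
in which the sign of an entry gives the direction and its absolute value the
multiplicity. Let $D$ be the difference of two vertices of $G(R,S)$. Walkup
\cite{Wa} proved that their distance is the minimum of the {\em cost}
$\sum_C(|C|/2-1)$ over all decompositions of the digraph of $D$ into cycles.
Allowing nonempty closed trails does not change this minimum.

Lemma \ref{lrect} gives a representation of $D$ with
$k+\|E\|_1/2\le mn/4+2mn^{3/4}$. The rectangles and a cycle decomposition of $E$
form a family of closed trails of at most this cost. Cancel pairs of opposite
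arcs one at a time. If the two arcs lie on different trails, the trails merge and
the cost is unchanged. If they lie on one trail, it is replaced by at most two
nonempty closed trails and the cost does not increase. We end with a
decomposition of the digraph of $D$. \endpf

\noindent{\bf Completing the proof of Theorem \ref{t5}.}
Split the vertices at random into two almost equal parts, and repeat inside each
part. When a set of size $s$ is split, each line sum of the resulting bipartite
tournament has mean $0$ and variance at most $s$, by regularity. Hence
$\Ex L=O(s^{3/2})$, and (\ref{epack}) leaves $O(s^{7/4})$ of its arcs uncovered
in expectation. The total is $\sum_l2^lO((n/2^l)^{7/4})=O(n^{7/4})$. \endpf

\section{Proof of Theorem \ref{t2}}
Let $H$ be an Eulerian subgraph of a bipartite tournament. A {\em pairing} of a
column is a perfect matching from its in-neighbors to its out-neighbors. Let
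$\Gamma$ be the abelian group generated by symbols $[ij]$ for distinct rows
$i,j$, subject to $[ji]=-[ij]$. Given a pairing of every column, the
{\em imbalance} $x\in\Gamma$ is the sum of $[ij]$ over all pairs $(i,j)$ of all
pairings. If $x=0$, the chosen paths $i\to c\to j$ can be joined in twos to form
a $C_4$-decomposition. In general, after cancellation, $x$ is the sum of the
arcs of an Eulerian multidigraph on the rows. Its number of arcs, denoted by
$|x|$, has the parity of $e(H)/2$. Switching a pairing along an alternating cycle
adds that cycle, consistently oriented, to $x$.

A {\em norm} on an abelian group is a nonnegative function with $\|0\|=0$,
$\|-a\|=\|a\|$ and $\|a+b\|\le\|a\|+\|b\|$. Given $\tau\ge0$, we write $a\sim b$
if $\|a-b\|=O(\tau)$. Let $g$ map ordered pairs of rows to a normed group. A
column $c$ is {\em flat} on a set of rows if
$$
g(i,j)\sim-g(j,i),\qquad g(i,j)+g(k,l)\sim g(i,l)+g(k,j)
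$$
for all rows of the set with $i,k\to c\to j,l$. A column $c$ {\em separates} $i$
and $j$ if $M_{ic}\ne M_{jc}$. Two columns {\em cross} on a set $R$ of rows if
they show all four sign patterns on $R$.

\begin{lemma}\label{lflat}
Let $c_0,c_1$ cross on $R$, and put $s_i=M_{ic_0}$. There are distinct
$i_1,j_1,k_1\in R$, and signs $s_c$ depending only on the entries of column $c$
in $R$, with the following property. For every $g$, with
$h=g(i_1,j_1)+g(j_1,k_1)+g(k_1,i_1)$, there are elements $\pi_i$ such that
\begin{equation}\label{eflat}
g(i,j)\sim\pi_j-\pi_i+\tfrac12(s_i+s_j)s_c\,h
\end{equation}
whenever $i\to c\to j$, the columns $c_0,c_1,c$ are flat on $R\cup\{i,j\}$, and
either $s_i\ne s_j$ or $c$ crosses $c_0$ on $R$.
\end{lemma}
\pf Call a row positive or negative according to $s_i$. Choose in $R$ positive
rows with $i_1\to c_1\to j_1$, and a negative row $k_1$. Any two nontrivial
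bipartitions of a set separate a common pair. So if $c$ crosses $c_0$ on $R$, we
can take the first pair of positive rows of $R$ separated by both $c$ and $c_1$.
Put $s_c=1$ if the two columns agree on this pair, and $s_c=-1$ otherwise. For
all other columns put $s_c=1$.

Put $\pi_j=g(i_1,j)$ for negative $j$, and $\pi_i=g(i_1,k_1)-g(i,k_1)$ for
positive $i$. Subtract $\pi_j-\pi_i$ from every $g(i,j)$; this affects neither
$h$ nor flatness. From now on all rows lie in $R\cup\{i,j\}$. Flatness of $c_0$
gives $g\sim0$ on pairs of opposite signs, and hence $g(i_1,j_1)\sim h$. Suppose
$c$ crosses $c_0$ on $R$. For positive $a\to c\to b$ and negative
$a'\to c\to b'$,
$$
g(a,b)+g(a',b')\sim g(a,b')+g(a',b)\sim0 .
$$
So there is an $h_c$ with $g(a,b)\sim h_c$ and $g(a',b')\sim-h_c$ for all such
pairs. The same holds for $c_1$, with $h_{c_1}\sim h$. The pair that defines
$s_c$ shows that $h_c\sim s_ch$. \endpf

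\noindent{\bf Completing the proof of Theorem \ref{t2}.}
The case $m=2$ is trivial, so let $m\ge4$. Let $L=m^a$ for a large constant $a$,
and assume $n\ge L^2$. We write $P$ for quantities bounded by a power of $m$ whose
exponent does not depend on $a$.

A column $c$ {\em contains the square} $(i,j,k,l)$ of distinct rows if
$i,k\to c\to j,l$. As long as some square is contained in at least one but fewer
than $L$ of the remaining columns, delete those columns. At most $m^4L$ columns
are deleted. Let $B'$ be the set of the others. For $z\in\Gamma$, let $\|z\|$ be
the least number of elements $\pm([ij]+[jk]+[kl]+[li])$, coming from squares
contained in columns of $B'$, whose sum is $z$. If this number exceeds $n$ or
does not exist, put $\|z\|=n$. With $g(i,j)=[ij]$ and $\tau=1$, every column of
$B'$ is flat on the set $R$ of all rows.

Fix $c_0\in B'$. As column sums are zero, a column crosses $c_0$ unless, as a
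vector, it equals $\pm c_0$. If some $c_1\in B'$ crosses $c_0$, then
(\ref{eflat}) holds for all paths $i\to c\to j$ with $c\in B'$.

\medskip
{\em Case 1: there is no such $c_1$, or $s_cM_{ic}=s_dM_{id}$ whenever
$c,d\in B'$ both separate rows $i,j$ with $s_i=s_j$.}
For $c\in B'$ other than $\pm c_0$, consider the vector $(s_cM_{ic})_i$. The sets
of positive rows on which these vectors equal $1$ form a chain of nonempty proper
subsets, and the same is true for negative rows. Each vector has sum zero, so it
is determined by its set in the first chain. Thus there are fewer than $m$
vectors, and for each of them some two rows are separated in $B'$ only by that
vector and its negative. Since $d_{ij}=d_{ji}$, the multiplicities of the vector
and of its negative in $B'$ differ by at most $m^4L$.

Set aside pairs of opposite columns of $B'$ as long as possible. The remaining
matrix has zero row sums. It has at most $PL$ columns apart from identical copies
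of one of $\pm c_0$, and so at most $PL$ columns in all. Hence some bipartition
$(U,U')$ of the rows is defined by at least $n/(4m)$ of the pairs set aside. Since
$|U|=|U'|$, every remaining column has a pairing whose pairs all join $U$ and
$U'$. The imbalance of these pairings is a sum of at most $PL$ oriented
$4$-cycles of the complete bipartite graph on $(U,U')$. Two opposite columns can
be given mutually reversed pairings, with imbalance zero. If they define
$(U,U')$, then a suitable choice of these pairings and one switch give instead
any prescribed such $4$-cycle. So we can reach $x=0$.

\medskip
{\em Case 2: otherwise.} Now (\ref{eflat}) gives $2h\sim0$. Call two rows
{\em twins} if no column of $B'$ separates them. Suppose an imbalance $x$ has no
arc between twins. Both $|x|$ and the number of its arcs with $s_i\ne s_j$ are
even, so summing (\ref{eflat}) gives
\begin{equation}\label{enorm}
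\|x\|=O(|x|).
\end{equation}
Since $c_0$ and $c_1$ cross, every twin class $U$ has fewer than $m/2$ rows. If a
pairing has a pair inside $U$, it therefore has a pair disjoint from $U$. Also,
every column separates two non-twins outside $U$, as otherwise all rows outside
$U$ would be twins.

Let $B''$ consist of the deleted columns together with, for each square contained
in a column of $B'$, $L$ columns containing it. Give the columns of $B''$
independent uniformly random pairings. For the other columns, consider the
polytope of all choices of fractional pairings that have the same total imbalance
as the uniform ones. At a vertex of this polytope at most $\binom m2$ columns are
not integral. Take such a vertex, and pair those few columns arbitrarily. The
uniform fractional pairings of all columns have imbalance zero, by (\ref{ew}).
So $|x|\le P\sqrt L$ with probability at least $1/2$.

Define a set $B_0$ by a second deletion process, starting from all columns. As
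long as, for some $(i,j)$, at least one but fewer than $L^{2/3}$ remaining columns
satisfy $i\to c\to j$, move them to $B_0$. Then $|B_0|\le m^2L^{2/3}$. All columns
separating twins are in $B''$, and a random pairing contains two given disjoint
pairs with probability at least $4/m^2$. So we may also assume the following.
\begin{itemize}
\item[(i)] For each square contained in a column of $B'$, each of its two
matchings lies in at least $L/m^2$ pairings.
\item[(ii)] If $i,j$ lie in a twin class $U$ and $i\to c\to j$ for some
$c\notin B_0$, then at least $L^{2/3}/m^2$ pairings outside $B_0$ contain $(i,j)$
and a pair of non-twins disjoint from $U$.
\end{itemize}
While $x$ has an arc $ij$ inside a twin class $U$, take a pairing containing
$(i,j)$ and a pair $(k,l)$ disjoint from $U$, and replace them by $(i,l)$ and
$(k,j)$. If (ii) applies, use an unmodified pairing from (ii). This reduces the
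number of twin arcs of $x$. Otherwise the column is in $B_0$. Then the number of
twin arcs of $x$ does not increase, and the number of twin pairs in the pairings
of $B_0$ drops. So there are at most $P\sqrt L$ steps of the first kind, for which
(ii) suffices, and at most $PL^{2/3}$ of the second kind.

At the end $\|x\|\le PL^{2/3}$, by (\ref{enorm}). By (i), we can cancel the
squares that make up $x$ by switches in distinct unmodified columns. \endpf

\section{Proof of Theorem \ref{t3}}
We first decompose certain nearly complete digraphs, by cutting them into blocks
with few rows (Lemmas \ref{llink}--\ref{lsplit}). The only obstruction besides
parity is a winding number, which appears when the vertices can be arranged on a
circle. We then show that a tournament close to such an arrangement can be made
to have the right winding number by removing few cycles (Lemmas
\ref{lcirc}--\ref{lclean}).

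We write $\alpha\ll\beta$ if $\alpha$ is sufficiently small in terms of $\beta$.
Both vertex classes are always large in terms of all constants, and we ignore
inessential rounding. ``With high probability'' means with failure probability
smaller than any fixed power of $1/n$. For a subset $X$ of a vertex class,
$\mu(X)$ is the proportion of the class that it occupies. Sets of pairs and
triples are measured in the same way. We write $N_v$ for the size of the class not
containing $v$. Functions on arcs are extended additively to sets of arcs.

For $a,b$ in the same class of a bipartite tournament $T$, let $\dist(a,b)$ be the
proportion of entries in which these two rows or columns differ. Call $T$
{\em $\epsilon$-spread} if every closed ball of radius $\epsilon$, in either
class, has measure at most $1/2-\epsilon$. We always assume $\epsilon\le1/10$. A
spanning subgraph $H$ of $T$ is {\em $\rho$-full} if every $v$ has indegree and
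outdegree at least $(1/2-\rho)N_v$ in $H$. Distances are still measured in $T$.
The {\em link} of $v$ is the bipartite graph joining an in-neighbor $a$ and an
out-neighbor $b$ of $v$ in $H$ when $\dist(a,b)\ge\epsilon/2$.

\begin{lemma}\label{llink}
Let $\rho\ll\epsilon$ and let $H$ be a $\rho$-full subgraph of an
$\epsilon$-spread $T$.
\begin{itemize}
\item[(a)] The vertices $z$ with $a\to z\to b$ in $H$ have measure
$\dist(a,b)/2\pm5\rho$.
\item[(b)] The link of $v$ has minimum degree at least $\epsilon N_v/2$.
Nonadjacent vertices on opposite sides are joined by at least
$\epsilon^2N_v^2/20$ paths of length $3$.
\item[(c)] If $H$ is Eulerian, the link of $v$ has $\epsilon N_v/10$ disjoint
perfect matchings. It also has a perfect matching after any $k\le4$ vertices are
deleted from each side.
\end{itemize}
\end{lemma}
\pf Part (a) and the minimum degree follow directly from the definitions. Let
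$X,Y$ be nonempty sets on opposite sides of the link, with $|X|\le|Y|$ and
$\mu(X)+\mu(Y)\ge(1-\epsilon)/2$. We claim that they span at least
$\epsilon N_v|X|/10$ edges. If not, some $a\in X$ has fewer than
$\epsilon N_v/10$ neighbors in $Y$. Among its at least $N_v/6$ non-neighbors in
$Y$, some $b$ has fewer than $\epsilon N_v/3$ neighbors in $X$. All non-neighbors
of $a$ in $Y$ and of $b$ in $X$ are within distance $\epsilon$ of $a$. They have
measure more than $1/2-\epsilon$, a contradiction.

Similarly, the neighborhoods of nonadjacent $a,b$ have total measure at least
$1/2$. Applying the claim to them gives (b). The claim and Hall's theorem give
(c), since a matching has at most $|X|$ edges between $X$ and $Y$. \endpf

\begin{lemma}\label{lgap}
Let $0<\beta<1$. For every bipartite tournament there is a $\delta\le\beta$,
bounded below in terms of $\beta$ alone, with the following property. Let $B^*$
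be the set of columns that separate more than $\beta m^2$ ordered pairs of rows at
distance less than $\delta$. Then $\mu(B^*)\le\beta\delta$.
\end{lemma}
\pf Let $d$ be the distance between two random rows and let
$\delta_k=2^{-k}\beta$. Then
$\sum_{k\ge0}\Ex[d\,{\bf 1}_{d<\delta_k}]/\delta_k\le2$. So some
$k\le2\beta^{-2}$ has $\Ex[d\,{\bf 1}_{d<\delta_k}]\le\beta^2\delta_k$. Take
$\delta=\delta_k$ and apply Markov's inequality. \endpf

Call $T$ {\em circular} if its vertices are distinct points of a circle, no row
is antipodal to a column, and $u\to v$ exactly when $v$ is less than half a turn
ahead of $u$. Given signs $s_v$ on all vertices, call a $C_4$ {\em aligned} if
its two rows have equal signs and its two columns have equal signs. Call $T$
{\em $(\epsilon,r)$-twisted} if there are at least $\epsilon m^2n^2$ aligned
cycles whenever the row signs form a column of $T$ and the column signs are a
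function of the entries in some $r$ rows. We say that $H$ is
{\em $(\epsilon,r,\rho)$-good} if it is a $\rho$-full subgraph of an
$\epsilon$-spread $T$ that is circular or $(\epsilon,r)$-twisted.

In the twisted case let $\omega(e)$ be $1$ if the tail of the arc $e$ is a row,
and $0$ otherwise. In the circular case subtract $2$ from this if $e$ passes over
a fixed base point of the circle. In both cases the value of $\omega$ on a path
$a\to z\to b$ is a function $\omega(a,b)$ of its ends. In the twisted case this
function is $1$. In the circular case it is $1$ if $a$ precedes $b$, starting from
the base point, and $-1$ otherwise. So in the circular case $\omega$ vanishes on
every $C_4$, and $\omega(a,b)+\omega(b,z)+\omega(z,a)=\pm1$ for distinct $a,b,z$.
A good $H$ is {\em divisible} if it is Eulerian and $\omega(H)$ is even (twisted
case) or zero (circular case).

\begin{lemma}\label{lcob}
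For every $\epsilon$ there are $r,K,\rho_0$ with the following property. Let $H$
be $(\epsilon,r,\rho_0)$-good, and let $y$ map its arcs to a normed abelian group.
Put $\tau=(mn)^{-2}\sum\|y(C)\|$, summed over the copies of $C_4$ in $H$ whose
rows are at distance at least $\rho_0$. Then there are elements $\pi_v$ and $h$
with
$$
\sum_{uv\in H}\|y(uv)-\pi_v+\pi_u-\omega(uv)h\|\le K\tau mn ,
$$
and in the twisted case $\|2h\|\le K\tau$.
\end{lemma}
\pf Choose $\rho_0\ll\zeta\ll1/r\ll\theta\ll\theta'\ll\epsilon$. Implied
constants in estimates of norms, including those in $\sim$, may depend on all of
these. Those in estimates of measures are absolute. Subtracting $\pi_v-\pi_u$ from
every $y(uv)$ changes no $y(C)$. We call this {\em shifting}.

{\em Step 1: most arcs.} All but $O(\zeta)$ of the pairs of rows carry cycles of
total norm at most $\tau n^2/\zeta$ in the sum defining $\tau$. Let $i,j$ be such
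a pair with $\dist(i,j)\ge\zeta$. Its cycles have average norm $O(\tau)$, by Lemma
\ref{llink}(a). Choose one of them at random, and let $g(i,j)$ and $g(j,i)$ be the
values of $y$ on its two halves. By Markov's inequality, for some choice
\begin{equation}\label{eg}
y(ic)+y(cj)\sim g(i,j)\sim-g(j,i)
\end{equation}
for all but $\zeta n$ of the paths $i\to c\to j$, and likewise with $i,j$
exchanged. Put $g=0$ on the other pairs. Call $(i,j,c)$ {\em bad} if $c$ is not
joined in $H$ to both $i$ and $j$, or if $i\to c\to j$ and (\ref{eg}) fails. Bad
triples have measure $O(\zeta)$.

Choose columns $c_0,c_1$ and a set $R$ of $r$ rows at random. Two columns divide
the rows into four parts, and opposite parts have equal measure up to
$O(\rho_0)$. If $c_0$ and $c$ have a part of measure less than $\theta$, then $c$
is within $3\theta$ of $c_0$ or of its negative. Such $c$ have measure at most
$1-2\epsilon$, as $T$ is spread. Hence $c_0,c_1$ cross on $R$ with probability at
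least $\epsilon$.

Call $(i,j,c)$ {\em fine} if two conditions hold. First, no triple formed from
$R\cup\{i,j\}$ and $\{c_0,c_1,c\}$ is bad. Second, if $c$ separates $i,j$ and
$c_0$ does not, then $c$ crosses $c_0$ on $R$. A random triple fails to be fine
with probability $O(r^2\zeta+\theta+(1-\theta)^r)=O(\theta)$. So we can fix
$c_0,c_1,R$ with $c_0,c_1$ crossing on $R$ and all but $O(\theta/\epsilon)$ of the
triples fine.

By (\ref{eg}) and Lemma \ref{lflat}, (\ref{eflat}) holds for fine triples with
$i\to c\to j$. In the twisted case some aligned cycle has two fine halves, and so
$2h\sim0$. Subtract $\pm\omega h$ from both $y$ and $g$, choosing the sign so that
the sum of $g$ around $i_1,j_1,k_1$ becomes $\sim0$. This preserves (\ref{eg}) and
changes each $\|y(C)\|$ by $O(\tau)$. Apply Lemma \ref{lflat} again and shift at
the rows. Now $y(ic)+y(cj)\sim0$ for all fine triples with $i\to c\to j$. At each
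column $c$, shift so that $y(ic)=0$ for an in-neighbor $i$ lying in the fewest
non-fine triples $(i,j,c)$. Then there is a set $X$ of row--column pairs, of
measure at most $\theta'^2$, outside which every pair is an arc of $H$ with
$y\sim0$.

{\em Step 2: all arcs.} Call $v$ {\em light} if it lies in at most $\theta'N_v$
pairs of $X$, and {\em heavy} otherwise. Heavy vertices have measure at most
$\theta'$. For a vertex, arc or path $F$, let $\tau_F$ be the average of
$\|y(C)\|$ over all ways to extend $F$ to two rows and two columns, where
extensions that are not cycles of the sum defining $\tau$ count as zero. At every
arc, the copies of $C_4$ omitted from that sum have measure at most $\rho_0$.

Fix $v$, and let $a\to v\to b$ be an edge of its link with $a,b$ light. The paths
$b\to z\to a$ avoiding $X$ have measure at least $\epsilon/5$. Discard the edge
$ab$ if half of them give omitted cycles. At most $10\rho_0N_v/\epsilon$ edges are
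discarded at each vertex of the link. For the other edges, $Y(a,b)=y(av)+y(vb)$
has norm $O(\tau+\tau_{avb})$. Now use the identity
$$
Y(a,b)=Y(a,b')-Y(a',b')+Y(a',b).
$$
For nonadjacent $a,b$, average it over those paths from Lemma \ref{llink}(b) that
avoid heavy vertices and discarded edges. Then, for discarded $ab$, average it
over all light $a',b'$ for which none of the three pairs is discarded. It follows
that $\|Y(a,b)\|$ has average $O(\tau+\tau_v)$ over all light $a,b$.

So, after a shift at $v$, the arcs between $v$ and light vertices have average
norm $O(\tau+\tau_v)$. If $v$ is light, most of these arcs already had $y\sim0$.
The shift then has norm $O(\tau+\tau_v)$, and we omit it. After shifting at all
heavy vertices, the arcs with a light end have total norm $O(\tau mn)$.

Finally, let $uv$ have two heavy ends. By Lemma \ref{llink}, it lies in at least
$\epsilon^2mn/20$ cycles of the sum whose other two vertices are light and joined
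by an arc outside $X$. Averaging over these gives
$\|y(uv)\|=O(\tau+\tau_u+\tau_v+\tau_{uv})$. Sum over $uv$. \endpf

\begin{lemma}\label{lwide}
Let $1/q\ll\rho\ll1/r\ll\epsilon$. Every divisible $(\epsilon,r,\rho)$-good $H$
with $q$ rows and $n\ge q^{50}$ columns has a $C_4$-decomposition.
\end{lemma}
\pf Take $K,\rho_0$ from Lemma \ref{lcob} for $\epsilon/2$. Let
$\rho\ll\beta\ll1/K,\rho_0$, and take $\delta,B^*$ from Lemma \ref{lgap}, so that
$\rho\ll\delta$. Call two rows {\em far} if their distance is at least $\delta$.
Lemma \ref{lcob} applies to $H$ with any $2\beta\delta n$ or fewer columns
deleted, and it only involves cycles with far rows. Let $H'=H-B^*$, and let
$\mathcal C$ be the set of copies of $C_4$ in $H'$ with far rows.

{\em Step 1: a fractional decomposition.} In this step implied constants depend
only on $\epsilon$. Give each cycle of $\mathcal C$ with rows $i,j$ the weight
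$4/(qn\dist(i,j))$. For each $c\in B^*$, take the average of the disjoint perfect
matchings of Lemma \ref{llink}(c), and spread the weight of each pair
$i\to c\to j$ evenly over the cycles that close it in $H'$. This covers the arcs
at $B^*$ exactly, and puts weight $O(\beta)$ on every other arc.

For $e\in H'$ let $\Delta(e)$ be $1$ minus the total weight on $e$. Suppose $e$
has ends $i,c$. By Lemma \ref{llink}(a), $\Delta(e)$ is, up to $O(\beta)$, twice
the measure of the rows that are separated from $i$ by $c$ but are not far from
$i$. So $\Delta\ge-O(\beta)$, and $|\Delta|$ has average $O(\beta)$ at every
vertex of $H'$. Every arc $e$ of $H'$ lies in at least $\epsilon^2qn/20$ members
of $\mathcal C$. Distribute the additional weight $\Delta(e)$ evenly among them.
After doing this for all $e$, every member of $\mathcal C$ has weight at least
$3/(qn)$, and the new deficit satisfies $|\Delta(e)|=O(\beta)$ on every arc.

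Now $\Delta$ is a circulation on $H'$. In the circular case
$\sum\Delta(e)\omega(e)=0$, since $H$ is divisible. So Lemma \ref{lcob} gives, for
every real function $y$,
$$
\Big|\sum_e\Delta(e)y(e)\Big|\le\frac{O(\beta K)}{qn}\sum_{C\in\mathcal C}|y(C)| .
$$
By duality, $\Delta$ is a linear combination of members of $\mathcal C$ with
coefficients of absolute value at most $1/(qn)$. Adding it, we obtain a fractional
decomposition of $H$. This gives each column a fractional pairing on far pairs,
with total imbalance zero. In columns outside $B^*$, every far pair
$i\to c\to j$ has weight at least $\delta/(4q)$.

{\em Step 2: rounding.} By Lemma \ref{llink}(c), any set of at most four disjoint
far pairs of a column extends to a pairing on far pairs. There are at most $q^8$
such sets, and $q^{-2}<\delta/(4q)$. So we can write each fractional pairing as
the mean of a random pairing which, for $c\notin B^*$, contains each such set with
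probability at least $q^{-10}$. Choose these pairings independently.

A {\em switch} of $c$ is a cycle of length at most $8$ in the bipartite graph of
far pairs $i\to c\to j$, recorded together with its side of in-neighbors. There
are at most $q^8$ possible switches. Call one {\em popular} if it is a switch of
at least $n/q^9$ columns outside $B^*$. With positive probability
$|x|\le q^3\sqrt n$, and each of the two matchings of each popular switch lies in
at least $n/(2q^{19})$ pairings. Fix such an outcome.

Define a norm on $\Gamma$ as in Section 3, with popular switches in place of
squares. Obtain $H''$ from $H'$ by deleting the at most $n/q$ columns that have an
unpopular switch. For a column $c$ of $H''$, Lemma \ref{llink}(b) gives a spanning
tree of depth at most $4$ in its graph of far pairs. Let $p_c(i)\in\Gamma$ be the
tree path from the root to $i$, and put $y(ic)=-p_c(i)$ and $y(cj)=p_c(j)$. Then
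$\|y(ic)+y(cj)-[ij]\|\le1$ for far $i,j$, so Lemma \ref{lcob} applies to $H''$ with
$\tau\le2$. A far pair is joined by at least $\delta n/4$ arc-disjoint paths
$i\to c\to j$ in $H''$. Averaging over them gives
$$
\|[ij]-\pi_j+\pi_i-\omega(i,j)h\|=O(Kq/\delta).
$$
Sum this over the arcs of $x$. The terms $\pi$ cancel. By divisibility, the
coefficient of $h$ is zero in the circular case. In the twisted case it is the
even number $|x|$. Thus $\|x\|\le q^5\sqrt n<n/(2q^{19})$, and $x$ can be
cancelled by switches in distinct columns. \endpf

\begin{lemma}\label{lsplit}
Let $1/n\ll\rho\ll1/r\ll\epsilon$ and $n/2\le m\le n^{2\kappa}$. Every divisible
$(\epsilon,r,\rho)$-good $H$ with $m$ rows and $n$ columns has a
$C_4$-decomposition.
\end{lemma}
\pf Let $q=\lfloor n^{1/60}\rfloor$. Partition the rows at random into blocks of
size $q$ or $q+1$. Let $H_s$ be the subgraph on block $s$ and all columns, and let
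$D_{sc}$ be the outdegree minus the indegree of $c$ in $H_s$. With high
probability all $|D_{sc}|\le q^{2/3}$, column distances in each block are within
$o(1)$ of those in $T$, and every $H_s$ is $(\epsilon/2,r,2\rho)$-good. Here we
use that the definition of twisted involves only polynomially many choices of
signs. In the circular case we also get $|\omega(H_s)|\le q^{2/3}n$.

A {\em request} $(s,t;c,d)$, where $s\ne t$ and $\dist(c,d)>\epsilon$, asks for
the removal of a cycle $c\to i\to d\to j\to c$ with $i$ in block $s$ and $j$ in
block $t$. Granting it subtracts the rectangle $(e_s-e_t)(e_c-e_d)^T$ from $D$. It
also subtracts $\omega(c,d)$ from $\omega(H_s)$ and $\omega(d,c)$ from
$\omega(H_t)$.

The matrix $D$ has zero line sums. Decompose its multidigraph into cycles
$s_1c_1s_2c_2\dots$. For each cycle choose a random column $c^*$ and write the
cycle as
$$
\sum_k(e_{s_k}-e_{s_{k+1}})(e_{c_k}-e_{c^*})^T .
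$$
Split the $k$th term into two requests, through a random column at distance more
than $\epsilon$ from both $c_k$ and $c^*$. At least $2\epsilon n$ columns qualify.
These requests make every $H_s$ Eulerian.

Next, the three requests $(s,t;c,d)$, $(s,t;d,e)$, $(s,t;e,c)$ together leave $D$
unchanged. In the circular case they move one unit of $\omega$ between $H_s$ and
$H_t$, in a direction we can choose by ordering $c,d,e$. In the twisted case they
change both parities. Since $H$ is divisible, we can make all blocks divisible
with $O(q^{2/3}n)$ such triples at each block. Choose $c,d,e$ in each triple
successively at random, subject to the distance conditions.

Each block is in $O(q^{2/3}n)$ requests. Each cycle or triple at block $s$
independently contributes $O(1)$ requests involving $s$ and a given column, with
probability $O(1/(\epsilon n))$, apart from the $|D_{sc}|$ cycles that use the
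entry $D_{sc}$ itself. So with high probability each block and column are together
in $O(q^{2/3}/\epsilon)$ requests.

Grant the requests greedily, avoiding rows that have been used $q^{-1/4}n$ times.
There are at least $\epsilon q/3$ candidates for each of $i$ and $j$, and only
$O(q^{11/12})$ of them are excluded. The resulting blocks are divisible and
$(\epsilon/2,r,3\rho)$-good, so Lemma \ref{lwide} applies to each. \endpf

We turn to tournaments that are not twisted. A circular tournament is
{\em symmetric} if each class is invariant under the half turn.

\begin{lemma}\label{lcirc}
Suppose the vertices of an Eulerian bipartite tournament $G$ are signed so that
half of the rows are positive and at most $\eta m^2n^2$ cycles are aligned. Then
$G$ differs from a symmetric circular tournament in $O(\eta^{1/4}mn)$ arcs.
\end{lemma}
\pf Let $s_i=s_j$. Let $a,a'$ count the paths from $i$ to $j$ and from $j$ to $i$
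through positive columns, and let $b,b'$ count those through negative columns. In
the matrix $(s_cM_{ic})$, row $i$ exceeds row $j$ in $a+b'$ places, and row $j$
exceeds row $i$ in $a'+b$ places. Since $a+b=a'+b'$, the smaller of these numbers
is $\min\{a,a'\}+\min\{b,b'\}\le\sqrt{aa'}+\sqrt{bb'}$.

List the positive rows by decreasing row sum in this matrix, and then the negative
rows by increasing row sum. By Cauchy--Schwarz, the columns have
$O(\eta^{1/2}m^2n)$ inversions in total within the two halves. A sequence of signs
with $k$ inversions can be sorted by changing at most $2\sqrt k$ entries. So after
$O(\eta^{1/4}mn)$ changes, the out-neighbors of every column form a cyclic
interval of $m/2$ rows. Space the rows equally on a circle and place the columns
accordingly, in general position.

Some half circle contains exactly $n/2$ columns. For each $k$, move the $k$th
column of the other half to the antipode of the $k$th column of this half. In each
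row, the number of entries that change is half the absolute value of the row sum.
This makes $O(\eta^{1/4}mn)$ further changes. \endpf

The next lemma rounds a part of $w$ while keeping one linear quantity exact. For a
weighting $\varphi$ of the copies of $C_4$, let $\varphi(e)$ be the total weight on
the arc $e$, and let $y(\varphi)=\sum_C\varphi(C)y(C)$. A {\em star} at $v$ is a
set of arcs incident with $v$.

\begin{lemma}\label{lround}
Let $1/n\ll\xi\ll\gamma,\epsilon$ and $n\le m\le n^\kappa$. Let $G$ be an
$\epsilon$-spread Eulerian bipartite tournament, and let $y$ be a real function on
its arcs with $y(C)\in\{0,\pm1\}$ for every $C_4$. Suppose that
$0\le\varphi\le w$, that $\varphi(C)\ge w(C)/2$ when $y(C)\ne0$, and that
$\varphi(e)\le1-\gamma$ for every arc. Given at most $m^3$ stars, there is a
packing $\mathcal F$ with $|y(\mathcal F)-y(\varphi)|<1$ that covers
$\varphi(S)\pm O(\xi N_v)$ arcs of each given star $S$ at $v$. The implied
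constant is absolute.
\end{lemma}
\pf Call a cycle positive, negative or zero according to $y(C)$. We may assume
$t=y(\varphi)\ge0$. Let $W\ge t$ be the weight of the positive cycles, so that the
nonzero cycles weigh at most $2W$.

Take $q=(1+o(1))n^{\xi^2/100}$ with $m/q$ an integer. By pigeonhole there is a
$D=q^{10k}$, $1\le k\le3\xi^{-2}$, such that the pairs of rows with
$D<d_{ij}<q^{10}D$ number at most $\xi^2m^2$ and carry nonzero cycles of weight at
most $2\xi^2W$. Note that $q^{10}D\le\sqrt n$. We discard these pairs. Call the
others {\em near} if $d_{ij}\le D$ and {\em remote} if $d_{ij}\ge q^{10}D$. On near
and remote pairs let $\varphi'$ be $(1+\xi)\varphi$, $\varphi$ and $\varphi+\xi w$
on positive, negative and zero cycles respectively. The weight on each star at $v$
changes by $O(\xi N_v)$, and
$$
y(\varphi')=t+(\xi+O(\xi^2))W .
$$

Below, a {\em path} means a path $i\to c\to j$ on a near or remote pair. Its total
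$\varphi'$-weight $f(P)$ is at most $2(1+\xi)/m$. On the paths from $i$ to $j$ the
function $y$ takes at most three values. Let $a_{ij}$ be a most frequent one, and
call the paths with this value {\em standard}. Put
$\sigma(P)=y(P)-(a_{ij}-a_{ji})/2$. Then $|\sigma|\le3/2$, and $y(C)$ is the sum of
$\sigma$ over the two halves of $C$. Call $P$ {\em active} if $\sigma(P)\ne0$.
There are two kinds of pairs.
\begin{itemize}
\item[(A)] If $a_{ij}+a_{ji}\ne0$, any two opposite standard paths form a nonzero
cycle.
\item[(B)] If $a_{ij}+a_{ji}=0$, the active paths are the nonstandard ones, and
each forms a nonzero cycle with every opposite standard path.
\end{itemize}
As $\varphi\ge w/2$ on nonzero cycles, there are $O(mW)$ active paths, and their
total weight is $\Theta(W)$. We build a random packing in four stages.

{\em Stage 1.} Put each row independently into one of $m/q$ groups. Multiply
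$\varphi'$ and $f$ by $m/q$ on pairs inside a group, and by $0$ on other pairs.
With high probability every group has $(1+o(1))q$ rows, at most $(1-\epsilon)q/2$
of them lie in any ball of radius $\epsilon$, and the weight on every arc changes
by $o(1)$. From now on the groups are treated independently.

{\em Stage 2.} In a group, consider the components of the graph of near pairs.
Within a component $d_{ij}\le2qD$. So a component contains no remote pair and has
at most $(1-\epsilon)q/2$ rows. In each component, independently, match up all
rows but at most one uniformly at random. Two given rows of it are matched with
probability at least $2(1+\epsilon)/q$, which exceeds the weight of any path. The
cycles on a pair of rows are the edges of a bipartite graph on its paths. So on
each matched near pair we can select random arc-disjoint cycles in such a way that
the overall probability of selecting a cycle equals its weight. Let
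$p_e\ge\gamma/2$ be the probability that the arc $e$ stays unused. In each group
this stage concerns only the $O(q^2D)$ columns that separate a near pair.

{\em Stage 3.} Give a path $P$ on a remote pair, with arcs $e,e'$, the weight
$f(P)/(p_ep_{e'})$ if both arcs are unused, and $0$ otherwise. Its ends lie in
different components, so its expected weight is $f(P)$. The remote weight on $e$
before this stage is at most $p_e-\gamma/2$, and each term is $O(1/q)$. By bounded
differences, with high probability the new weights have sum at most $1$ on every
arc. They then form a fractional bipartite matching in each column. Independently
in each column, select a random matching of paths with these marginals.

{\em Stage 4.} Fix a remote pair in a group, and take expectations given Stage 1.
The expected numbers of selected paths in the two directions are equal. In each
direction at least $\xi d_{ij}/(2q)$ standard paths are expected. With high
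probability, the numbers of standard and of nonstandard selected paths in each
direction are within $d_{ij}/q^2$ of their expectations, because
$d_{ij}\ge q^{10}D$. Equalize the two directions by dropping uniformly random
standard paths. Each is dropped with probability $o(1)$. Join the remaining paths
into cycles, making as many nonzero cycles as possible.

In case (A), $\Omega(d_{ij}/q)$ standard paths remain in each direction. In case
(B), the standard paths in each direction are at least a constant multiple of the
active paths in the other. Both statements follow from $\varphi\ge w/2$ and the
estimates just made. So the number of nonzero cycles is at least an absolute
constant times the number of selected active paths.

If one of the likely events above fails, select nothing in the groups concerned.
Let $\mathcal F_1$ be the resulting packing. Then
$\Ex\,y(\mathcal F_1)=y(\varphi')+o(W)\ge t$. With high probability $\mathcal F_1$
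satisfies the estimates for all the stars. For a column this follows from the
independence of the groups. For a row it follows from the independence of the
columns in Stage 3, since Stages 2 and 4 affect only $o(n)$ of its arcs.

Suppose first that $W<n/\sqrt q$. Some outcome contains $\lceil t\rceil=o(n)$
positive cycles. By Markov's inequality, some outcome satisfies the star estimates
and has $o(n)$ nonzero cycles. From the latter outcome remove its nonzero cycles,
and the cycles sharing an arc with those $\lceil t\rceil$ positive cycles. Then add
the $\lceil t\rceil$ positive cycles. As $n\le m$, the star estimates survive.

Now suppose that $W\ge n/\sqrt q$. Consider the sum of $\sigma$ over the paths
selected in Stages 2 and 3, and the number of active ones among them. Each of
Stages 1--3 changes the conditional expectation of either quantity by a sum of
pairwise independent centered terms. These are indexed by pairs of rows, by
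groups, and by columns within groups, respectively. Each term is $O(n/q)$, and
their expected absolute values sum to $O(W)$. So both variances are
$O(Wn/q)=o(W^2)$. Stage 4 drops $o(W)$ active paths in expectation.

Hence some outcome satisfies the star estimates, has
$y(\mathcal F_1)=t+(\xi+O(\xi^2))W$, and has $\Omega(W)$ nonzero cycles. At least
half of these are positive. Remove $y(\mathcal F_1)-\lceil t\rceil$ positive cycles
uniformly at random. Each is removed with probability $O(\xi)$, so with high
probability the star estimates survive. \endpf

\begin{lemma}\label{lclean}
Let $1/n\ll\eta\ll\rho\ll\epsilon$ and $n\le m\le n^\kappa$. Let $G$ be an
$\epsilon$-spread Eulerian bipartite tournament that differs from a symmetric
circular tournament $T$ in at most $\eta mn$ arcs. Then there are a packing and a
set $Z$, of measure at most $\rho$ in each class, such that $T-Z$ is
$\epsilon/4$-spread and the uncovered arcs form a divisible $\rho$-full subgraph of
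$T-Z$.
\end{lemma}
\pf Choose $\eta\ll\beta\ll\gamma_1\ll\gamma_2\ll\gamma\ll\rho$, and take
$\delta,B^*$ from Lemma \ref{lgap} for $G$. Let $Z$ consist of $B^*$ and all $v$ at
which $G$ and $T$ differ in more than $\sqrt\eta N_v$ arcs. An arc is {\em normal}
if it belongs to both $G$ and $T$ and avoids $Z$. The set $Z$, and the non-normal
arcs at any vertex outside $Z$, have measure $O(\beta\delta)$. It follows that $T$
is $\epsilon/3$-spread and $T-Z$ is $\epsilon/4$-spread. Distances below are in $T$
unless stated otherwise. The distance between two vertices of one class is twice
the measure of the other class in the shorter interval between them.

{\em Step 1: hubs.} Let $\alpha=\epsilon/100$. By averaging, some interval $I_1$
contains columns of measure $\alpha$ and rows of measure at most $2\alpha$. Let
$I_0$ and $I_2$ be intervals just before and after it, each with rows of measure
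$\alpha$. Let $I_3$ complete these three to a half circle. As $T$ is spread, $I_3$
has columns of measure at least $\alpha$. Let $I_{k+4}$ be antipodal to $I_k$. We
associate even indices with rows and odd indices with columns.

For each $k$, start with the middle third of the vertices of the associated class
in $I_k$. Replace this set by its $\gamma$-neighborhood as long as this adds
measure more than $\alpha/100$. There are at most $100/\alpha$ steps. So the
intervals spanned by consecutive sets overlap in measure $O(\gamma/\alpha)$ of each
class. Trim the overlaps symmetrically. We obtain {\em hubs} $V_k$,
$k\in\mathbb Z_8$, with the following properties. Each hub consists of all vertices
of its class in an interval. These intervals are disjoint and in cyclic order, and
$V_{k+4}$ is antipodal to $V_k$. Moreover $\mu(V_k)\ge\alpha/3$, and the vertices
outside $V_k$ within distance $\gamma$ of it have measure at most $\alpha/50$. In
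$T$, all arcs between $V_k$ and $V_{k+1}\cup V_{k+3}$ leave $V_k$.

{\em Step 2: labels and ports.} A label $k\in\mathbb Z_8$ of the right parity is
{\em valid} for $v$ if, in $G$, $v$ has at least $2\gamma N_v$ out-neighbors in each
of $V_{k+1},V_{k+3}$ and at least $2\gamma N_v$ in-neighbors in each of
$V_{k-1},V_{k-3}$. Give $v\notin Z$ the label $k$ if it lies between the medians of
$V_{k-1}$ and $V_{k+1}$. This label is valid. Give $v\in Z$ a valid label if it has
one. Otherwise call $v$ {\em wild} and give it any label of the right parity. The
other vertices are {\em tame}.

The {\em length} $\ell(uv)\in\{-1,1,3,5\}$ of an arc is the label of $v$ minus the
label of $u$, modulo $8$. Put $y=(\ell-2)/8$. Every $C_4$ has length $0$, $8$ or
$16$, so $y(C)\in\{0,\pm1\}$. Also $y(G)$ is an integer, as $G$ is Eulerian. If we
unroll the circle and lift the labels to integers, then the length of a normal arc
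is the difference of the lifted labels. Hence a closed normal walk has length $8$
times its winding number, and all normal paths $a\to z\to b$ with the same ends have
the same length. In particular, an Eulerian graph $H$ of normal arcs satisfies
\begin{equation}\label{eomega}
\omega(H)=e(H)/2-\ell(H)/4=-2y(H).
\end{equation}

We give each $v$ two {\em in-ports} and two {\em out-ports}. These are sets of
$\gamma N_v$ in-neighbors or out-neighbors outside $Z$. For tame $v$ take them in
the four hubs in the definition of validity, using normal arcs if $v\notin Z$. Each
of $9,7,5,3$ is a sum of three terms from $\{1,3\}$, and each of $6,4,2$ is a sum of
two. This gives the following facts.
\begin{itemize}
\item[(P1)] If $u\to v$ are tame, there are an out-port of $v$ and an in-port of $u$
such that all arcs of $T$ between them go from the former to the latter. Each such
arc that is normal completes $uv$ to a cycle with $y=0$.
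\item[(P2)] If $v$ is tame, $a$ is in an out-port and $b$ is in an in-port, then the
normal paths $a\to z\to b$ have measure at least $\gamma/3$. They complete
$b\to v\to a$ to cycles with $y=0$.
\end{itemize}

Let $v$ be wild. Then for some $k$ it has fewer than $2\gamma N_v$ in-neighbors in
each of $V_k,V_{k+4}$, or the same holds for out-neighbors. Indeed, otherwise each of
the two antipodal pairs of hubs would supply one hub of out-neighbors and one of
in-neighbors, and so a valid label. Assume the first alternative, the second being
symmetric. Take the out-ports in $V_k$ and $V_{k+4}$. The two gaps between these hubs
have measure $1/2-\mu(V_k)$ each, so each contains in-neighbors of measure at least
$\mu(V_k)-4\gamma$. In each gap take an in-port with a single label, at distance
more than $\gamma$ from both hubs.

The four ports of a wild vertex alternate around the circle, and any two are at
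distance more than $\gamma$. So the first assertion of (P2) still holds. The value
of $y$ on the resulting cycle depends only on the two ports. There are two ways to
match the out-ports with the in-ports, and their closing paths differ by one full
turn in total. This gives:
\begin{itemize}
\item[(P3)] For wild $v$ there is an integer $\lambda_v$ such that four arcs at $v$,
one to each port, can be covered by two such cycles with total $y$-value
$\lambda_v$, and also with total $y$-value $\lambda_v+1$.
\end{itemize}

{\em Step 3: rounding.} Let $\varphi=0$ on cycles all of whose arcs are normal;
these have $y=0$. Let $\varphi=w$ on cycles with $y\ne0$ and no wild vertex. Let
$\varphi=(1-\gamma_1)w$ on the rest. Then, for each $v\in Z$, each $a$ in an
out-port and each $b$ in an in-port, subtract the total weight
$\gamma_2/(2\gamma N_v)$ evenly from the cycles $b\to v\to a\to z\to b$ with $az$
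and $zb$ normal. As $w\ge4/(mn)$, each such cycle loses less than $w/4$.

By (P1), $\varphi(e)\le1-\gamma_1\gamma^2$ for every arc. An arc from a vertex of
$Z$ to one of its ports, in either direction, has
$1-\varphi(e)\in[\gamma_2,\gamma_2+\gamma_1]$. The other arcs at $Z$ have
$1-\varphi(e)\le\gamma_1$. The cycles through a vertex $v\notin Z$ have total
$\varphi$-weight $O(\beta N_v)$. For cycles whose rows are at $G$-distance less than
$\delta$, this holds because $\delta\le\beta$ and $v\notin B^*$. The other cycles
have $w\le4/(\delta mn)$, and those with a non-normal arc have measure
$O(\beta\delta)$. Finally, with $N^*=\sum_{v\ {\rm wild}}N_v$,
\begin{equation}\label{ebudget}
y(G)=y(w)=y(\varphi)+\sum_{v\ {\rm wild}}\gamma\gamma_2N_v\,(\lambda_v+\tfrac12)
+O(\gamma_1N^*).
\end{equation}

Apply Lemma \ref{lround} with $\xi=\beta$ to the following stars at each $v$: all
its arcs; its arcs to each port; its out-arcs to the vertices at $G$-distance more
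than $\epsilon$ from a given vertex; and its in-arcs from the out-neighbors of a
given vertex. Remove the resulting packing $\mathcal F$. Every $v\notin Z$ has lost
$O(\beta N_v)$ arcs. Every $v\in Z$ retains $(\gamma\gamma_2\pm O(\gamma_1))N_v$
arcs to each port and $O(\gamma_1N_v)$ other arcs. Every listed star of size at
least $\epsilon N_v/2$ retains at least $\gamma_1^2N_v$ arcs.

{\em Step 4: covering the remaining non-normal arcs.} We add $O(\beta mn)$ cycles
greedily. Whenever we are free to choose a vertex $z\notin Z$, we avoid those
already in $\sqrt\beta N_z$ added cycles. These have measure $O(\sqrt\beta)$. So each
$z\notin Z$ loses $O(\sqrt\beta N_z)$ arcs in all. Since
$\sqrt\beta\ll\gamma_1^2$, all the choices below remain available.

First cover each arc $uv$ inside $Z$ that has a wild end. Choose $v\to a$ with $a$
at $G$-distance more than $\epsilon$ from $u$, and then $a\to b\to u$ with $ab$
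normal. The last two kinds of stars make this possible. Next use (P1) to cover the
other arcs inside $Z$ and the non-normal arcs that avoid $Z$. So far $O(\beta N_v)$
further arcs have been used at each $v\in Z$.

Now cover each of the $O(\gamma_1N_v)$ non-port arcs at $v\in Z$, together with a
port arc. For tame $v$ use (P1). For wild $v$, one of the two ports of the opposite
direction is at distance at least $\gamma/2$ from the other end of the arc, and we
close the cycle by a normal path. Only port arcs remain at $v$, with equally many in
each direction. For tame $v$, cover them in pairs by (P2). For wild $v$, cover
$O(\gamma_1N_v)$ pairs so that all four ports retain the same number
$(\gamma\gamma_2\pm O(\gamma_1))N_v$ of arcs, and cover these by (P3).

Apart from those in (P3), the added cycles have total $y$-value $O(\gamma_1N^*)$. If
there is a wild vertex, then by (\ref{ebudget}) and $\gamma_1\ll\gamma\gamma_2$ we
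can make the choices in (P3) so that the whole packing has $y$-value exactly $y(G)$.
If there is none, then $y(\mathcal F)$ and $y(\varphi)=y(G)$ are integers differing
by less than $1$, and all added cycles have $y=0$. In both cases the uncovered arcs
form a $\rho$-full Eulerian subgraph $H$ of $T-Z$ with $y(H)=0$. It is divisible by
(\ref{eomega}). \endpf

\noindent{\bf Completing the proof of Theorem \ref{t3}.}
By Theorem \ref{t2} and symmetry, we may assume that $n\le m\le n^\kappa$ and that
$n$ is large. We first check that $G$ is $\epsilon/3$-spread. Suppose the ball $U$
of radius $\epsilon/3$ about $v$ has $\mu(U)>1/2-\epsilon/3$. Make every vertex of
$U$ a copy of $v$, and every other vertex of that class a reversed copy of $v$. The
result is a blow-up of $C_4$. Since the average distance from $v$ is $1/2$, the
proportion of arcs reversed is at most $2\epsilon/3+1/2-\mu(U)<\epsilon$. This
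contradicts the hypothesis.

Choose $1/n\ll\eta'\ll\eta\ll\rho\ll\epsilon$. Suppose that every choice of signs
with half of the rows positive gives at least $\eta'm^2n^2$ aligned cycles. Then $G$
is $(\eta',r)$-twisted for every $r$, and it is divisible because
$\omega(G)=mn/2$ is even. So Lemma \ref{lsplit}, with $\eta'$ in place of
$\epsilon$, decomposes $G$. Otherwise, by Lemma \ref{lcirc}, $G$ differs from a
symmetric circular tournament in at most $\eta mn$ arcs. Then Lemma \ref{lclean}
gives a packing, and Lemma \ref{lsplit} decomposes the arcs that it leaves
uncovered. \endpf

\begin{thebibliography}{99}
\bibitem{BaDe} H.-J. Bandelt and A. W. M. Dress, A canonical decomposition theory
for metrics on a finite set, {\em Adv. Math.} 92 (1992), 47--105.
\bibitem{Br} R. A. Brualdi, Matrices of zeros and ones with fixed row and column
sum vectors, {\em Linear Algebra Appl.} 33 (1980), 159--231.
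\bibitem{BrSh} R. A. Brualdi and J. Shen, Disjoint cycles in Eulerian digraphs and
the diameter of interchange graphs, {\em J. Combin. Theory Ser. B} 85 (2002),
189--196.
\bibitem{Ke} P. Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{LiMe} N. Linial and R. Meshulam, Homological connectivity of random
$2$-complexes, {\em Combinatorica} 26 (2006), 475--487.
\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in {\em Surveys in
Combinatorics 1989}, Cambridge University Press, 1989, 148--188.
\bibitem{Sc} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and
Efficiency}, Springer, 2003.
\bibitem{ShYu} J. Shen and R. Yuster, A note on the number of edges guaranteeing a
$C_4$ in Eulerian bipartite digraphs, {\em Electron. J. Combin.} 9 (2002).
\bibitem{Wa} D. W. Walkup, Minimal interchanges of $(0,1)$-matrices and disjoint
circuits in a graph, {\em Canad. J. Math.} 17 (1965), 831--838.
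\bibitem{Yu} R. Yuster, Packing $4$-cycles in Eulerian and bipartite Eulerian
tournaments with an application to distances in interchange graphs,
{\em Ann. Comb.} 9 (2005), 117--124.
\end{thebibliography}

\end{document}
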